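\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemma}{Lemma}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hI}{\hat I_{N,k,q}}
\newcommand{\hH}{\hat H_{N,k,1}}
\newcommand{\Cq}{\ensuremath{(\mathrm{C}_q)}}
\newcommand{\Cone}{\ensuremath{(\mathrm{C}_1)}}
\newcommand{\Tq}{\ensuremath{(\mathrm{T}_q)}}
\newcommand{\UI}{\ensuremath{(\mathrm{U})}}

\title{Necessary and sufficient conditions for the consistency of nearest-neighbor R\'enyi information estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
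We determine the densities $f$ in $\R^m$ for which the $k$th nearest-neighbor estimator of $\int f^q$ is consistent. The conditions are necessary and sufficient. They cover convergence in probability, in mean and in $L_p$ for every admissible order $q<k+1$, and almost sure convergence for every admissible $q>0$, Shannon's entropy included. For $q>1$ the estimator is strongly consistent for every density. For $0<q\leq1$ we find the optimal condition on the tail of $f$, and show that beyond it no estimator of any kind is consistent. In particular, no estimator of differential entropy is consistent for all densities with finite entropy. These results answer questions of Penrose and Yukich and of Devroye and Gy\"orfi.
\end{abstract}

\section{Introduction}

Let $X,X_1,X_2,\ldots$ be independent random vectors in $\R^m$ with common law $\mu$ and density $f$. The R\'enyi and Tsallis entropies of order $q\neq1$,
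\[
H_q^*=\frac{\log I_q}{1-q},\qquad H_q=\frac{1-I_q}{q-1},
\]
are functions of the integral
\[
I_q=\Ex f^{q-1}(X)=\int_{\{f>0\}}f^q(x)\,dx .
\]
Their counterpart at $q=1$ is the Shannon entropy $H_1^*=H_1=-\Ex\log f(X)$. Fix $k\geq1$, and let $\rho_{N,i,k}$ be the Euclidean distance from $X_i$ to its $k$th nearest neighbor among the other points of $X_1,\ldots,X_N$. Leonenko, Pronzato and Savani \cite{LPS}, extending a construction of Kozachenko and Leonenko \cite{KL}, studied the estimators
\begin{align}
\hI&=\frac{\Gamma(k)}{\Gamma(k+1-q)}\,\frac1N\sum_{i=1}^N\bigl[(N-1)V_m\rho_{N,i,k}^m\bigr]^{1-q},\qquad q<k+1,\ q\neq1,\label{hatI}\\
\hH&=\frac1N\sum_{i=1}^N\log\bigl[(N-1)V_m\rho_{N,i,k}^m\bigr]-\Psi(k),\label{hatH}
\end{align}
where $V_m$ is the volume of the unit ball and $\Psi=\Gamma'/\Gamma$. Our purpose is to find exactly when these estimators converge to $I_q$ and $H_1$.

For bounded $f$, it is proved in \cite{LPS} that $\hI$ is asymptotically unbiased when $1<q<k+1$, and $L_2$-consistent when $1<q<(k+1)/2$ (when $1<q<3/2$ if $k=1$). Penrose and Yukich \cite{PY11} add $L_1$ convergence for $1<q<2$, again for bounded $f$. We show that for $1<q<k+1$ the estimator converges almost surely and in mean with no assumption at all, and we give the exact condition for convergence in $L_p$.

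For $q<1$, asymptotic unbiasedness is asserted in \cite{LPS} whenever $I_q<\infty$. Penrose and Yukich \cite{PY11} disproved this; see also the correction \cite{LP}. For $0<q<1$ they obtain $L_1$ convergence when $X$ has a moment of some order larger than
\begin{equation}\label{kappa}
\kappa=m(1-q)/q,
\end{equation}
and $L_2$ convergence when $q>1/2$ and $X$ has a moment of some order larger than $2m(1-q)/(2q-1)$. The same conditions are used by Cadirci et al.\ \cite{Cad}. Almost sure convergence is known for classes of densities with bounded support \cite{Pal,PY11}. Penrose and Yukich \cite[Section 2, Remark (iv)]{PY11} ask for necessary and sufficient conditions when the critical moment of $X$ equals $\kappa$. We give such conditions for all densities. For instance, when $1/2<q<1$, $L_2$-consistency is equivalent to $\Ex\|X\|^{2m(1-q)}<\infty$.

For $q=1$ and $k=1$, Devroye and Gy\"orfi \cite{DG} prove that, when $H_1$ is finite, $L_1$-consistency is equivalent to $\Ex\log^+\|X\|<\infty$. They obtain almost sure convergence for bounded support. Sufficient conditions for $L_2$-consistency are given by Bulinski and Dimitrov \cite{BD}. We show, for every $k$, that the logarithmic moment is also the exact condition for almost sure convergence, and that the second logarithmic moment is the exact condition for $L_2$ convergence. Devroye and Gy\"orfi leave open whether some other estimator is consistent whenever $H_1$ is finite. We prove that none is.

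Section~\ref{S:cond} introduces the conditions, and Section~\ref{S:main} states the results. Examples are given in Section~\ref{S:ex}. Section~\ref{S:further} describes the origin of the methods and what remains open. All the theorems are proved in Section~\ref{S:proofs}.

\section{Conditions and motivation}\label{S:cond}

\subsection{Balls of prescribed mass}

Let $\SB(x,r)$ be the closed ball with center $x$ and radius $r$. For $0<u<1$, define
\[
r_u(x)=\min\{r:\mu[\SB(x,r)]\geq u\},\qquad w_u(x)=V_m r_u^m(x)/u .
\]
The ball $\SB(x,r_u(x))$ has mass exactly $u$, and $r_u$ is $1$-Lipschitz. By Lebesgue's differentiation theorem,
\begin{equation}\label{Leb}
w_u(X)\to1/f(X)\quad\mbox{a.s.},\qquad u\to0 .
\end{equation}
Consistency for $q\leq1$ depends on whether this limit may be integrated. The relevant conditions are
\begin{align*}
\Cq\qquad&\lim_{u\to0}\Ex\,w_u^{1-q}(X)=I_q\qquad(q<1),\\
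\Cone\qquad&\lim_{u\to0}\Ex\min\{\log w_u(X),1/u\}=H_1 .
\end{align*}
They involve only the masses that $\mu$ gives to balls, and do not depend on $k$.

\subsection{Tails}

For $0<q\leq1$ we shall use the condition
\[
\Tq\qquad\int_1^\infty t^{m(1-q)-1}\,[\Pr(\|X\|>t)]^q\,dt<\infty .
\]
For $q=1$ it says that $\Ex\log^+\|X\|<\infty$. For $q<1$, any nonnegative numbers $\pi_j$ satisfy
\begin{equation}\label{Hardy}
\sum_{j\geq0}2^{jm(1-q)}\Bigl(\sum_{l\geq j}\pi_l\Bigr)^q\leq\sum_{j\geq0}2^{jm(1-q)}\sum_{l\geq j}\pi_l^q\leq C\sum_{l\geq0}2^{lm(1-q)}\pi_l^q,
\end{equation}
with $C=C(m,q)$. Take $\pi_0=\Pr(\|X\|\leq1)$ and $\pi_j=\Pr(2^{j-1}<\|X\|\leq2^j)$. Then \Tq\ is equivalent to
\begin{equation}\label{shell}
\sum_j2^{jm(1-q)}\pi_j^q=\sum_j(2^{j\kappa}\pi_j)^q<\infty .
\end{equation}
Hence \Tq\ implies $\Ex\|X\|^\kappa<\infty$, and it follows from any moment of order larger than $\kappa$.

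\subsection{Clusters}

For $q\geq1$, a group of $k+1$ very close observations produces a large term in (\ref{hatI}) or (\ref{hatH}). The moments of the estimators therefore depend on those of
\[
D_k=\operatorname{diam}\{X_1,\ldots,X_{k+1}\}.
\]
Conditioning on $X_1$ gives
\begin{equation}\label{Dk}
\Pr(D_k\leq r)\leq\int\mu[\SB(x,r)]^k f(x)\,dx\leq\Pr(D_k\leq2r).
\end{equation}
By Fatou's lemma, the integral is at least $cr^{mk}$ for some $c>0$ and all small $r$. It is at most $Cr^{mk}$ if $f$ is bounded. For $s>0$, the inequality $s<k$ is thus necessary for $\Ex D_k^{-ms}<\infty$, and it is sufficient when $f$ is bounded.

\section{Main results}\label{S:main}

Throughout, $m\geq1$ and $k\geq1$ are arbitrary, $1\leq p<\infty$, and $N\to\infty$.

\subsection{R\'enyi and Tsallis entropies}

If $I_q=\infty$, then $\hI\to\infty$ almost surely; see Lemma~\ref{L:bounded}. For $q<1$ we may therefore suppose that $I_q$ is finite.

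\begin{theo}[Orders below one]\label{T:small}
Let $q<1$ and $I_q<\infty$.
\begin{enumerate}
\item[(i)] The following are equivalent: $\hI\to I_q$ in probability; $\Ex\hI\to I_q$; $\hI\to I_q$ in $L_1$; condition \Cq.
\item[(ii)] $\hI\to I_q$ in $L_p$ if and only if \Cq\ holds and $\Ex\|X\|^{pm(1-q)}<\infty$. If $pq<1$, the first of these two conditions implies the second. If $pq>1$, the second implies the first.
\item[(iii)] For $q>0$, $\hI\to I_q$ almost surely if and only if \Cq\ holds and $\Ex\|X\|^\kappa<\infty$.
\item[(iv)] For $q>0$,
\[
\Tq\ \Longrightarrow\ \Cq\ \Longrightarrow\ \lim_{t\to\infty}t^\kappa\Pr(\|X\|>t)=0 .
\]
Moreover, \Tq\ by itself implies that $I_q<\infty$ and that $\hI\to I_q$ almost surely and in $L_{1/q}$.
\end{enumerate}
\end{theo}

\begin{theo}[Orders above one]\label{T:large}
Let $1<q<k+1$.
\begin{enumerate}
\item[(i)] For every density $f$, $\hI\to I_q$ almost surely and $\Ex\hI\to I_q$, whether or not $I_q$ is finite.
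\item[(ii)] Suppose that $I_q<\infty$. Then $\hI\to I_q$ in $L_p$ if and only if $\Ex D_k^{-pm(q-1)}<\infty$. This condition always holds when $pq<k+1$.
\end{enumerate}
\end{theo}

All these statements carry over to the estimator $(1-\hI)/(q-1)$ of $H_q$. Those on convergence in probability and almost sure convergence carry over to the estimator $\log(\hI)/(1-q)$ of $H_q^*$. Taking $p=2$ gives the exact form of the consistency theorem of \cite{LPS}.

\begin{coro}[Mean-square consistency]
Let $q<k+1$, $q\neq1$ and $I_q<\infty$. A necessary and sufficient condition for $\Ex(\hI-I_q)^2\to0$ is as follows.
\begin{center}
\begin{tabular}{ll}
$q<1/2$: & \Cq;\\
$q=1/2$: & \Cq\ and $\Ex\|X\|^m<\infty$;\\
$1/2<q<1$: & $\Ex\|X\|^{2m(1-q)}<\infty$;\\
$1<q<(k+1)/2$: & no condition;\\
$q>1$ and $q\geq(k+1)/2$: & $\Ex D_k^{-2m(q-1)}<\infty$.
\end{tabular}
\end{center}
For bounded $f$ the last condition means $q<1+k/2$. It fails for every $f$ when $q\geq1+k/2$.
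\end{coro}

\subsection{Shannon entropy}

\begin{theo}[Order one]\label{T:Shannon}
Suppose that $\Ex|\log f(X)|<\infty$.
\begin{enumerate}
\item[(i)] $\hH\to H_1$ in probability if and only if \Cone\ holds.
\item[(ii)] The following are equivalent: $\hH\to H_1$ almost surely; $\Ex\hH\to H_1$; $\hH\to H_1$ in $L_1$; $\Ex\log^+\|X\|<\infty$.
\item[(iii)] $\hH\to H_1$ in $L_p$ if and only if $\Ex|\log D_k|^p<\infty$. For $p\leq k+1$, and so always for $p=2$, this is equivalent to $\Ex(\log^+\|X\|)^p<\infty$.
\end{enumerate}
\end{theo}

For $k=1$, the equivalence of the last three properties in (ii) is due to Devroye and Gy\"orfi \cite{DG}.

\subsection{Arbitrary estimators}

One might hope to weaken \Tq\ by using a different estimator. This is not possible. Fix $0<q\leq1$ and a nonincreasing function $\tau:[1,\infty)\to[0,1]$. Let $\SF_\tau$ be the class of densities for which $H_q^*$ is finite and $\Pr(\|X\|>t)\leq\tau(t)$ for all $t\geq1$. An estimator is any sequence $\tilde H_N$ of Borel functions of $(X_1,\ldots,X_N)$. It may depend on $q$ and $\tau$.

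\begin{theo}[Optimality]\label{T:opt}
There is an estimator that converges in probability to $H_q^*$ for every $f\in\SF_\tau$ if and only if
\begin{equation}\label{tau}
\int_1^\infty t^{m(1-q)-1}\tau^q(t)\,dt<\infty .
\end{equation}
When (\ref{tau}) holds, the nearest-neighbor estimator converges almost surely for every $f\in\SF_\tau$.

When (\ref{tau}) fails, let $\tilde H_N$ be consistent in probability for the bounded, compactly supported members of $\SF_\tau$. Then $\SF_\tau$ contains the uniform density on a set of volume $V_m$ for which $\tilde H_{N_j}\to\infty$ almost surely along a deterministic sequence $N_j$.
\end{theo}

The choice $\tau\equiv1$ gives the following, which for $q=1$ answers the question in \cite{DG}.

\begin{coro}
For $0<q\leq1$, no estimator of $H_q^*$ is consistent in probability for all bounded densities with finite $H_q^*$.
\end{coro}

\section{Examples}\label{S:ex}

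\subsection{Student and other radially decreasing densities}

Let $0<q<1$, and let $f$ be a nonincreasing function of $\|x\|$. On the shell $2^{j-2}<\|x\|\leq2^{j-1}$ we have $f\geq c2^{-jm}\pi_j$. Thus $I_q<\infty$ implies (\ref{shell}), and $\hI$ converges almost surely and in $L_{1/q}$ as soon as the entropy is finite. For the Student distribution with $\nu$ degrees of freedom this means $\nu>\kappa$, and $L_2$-consistency holds exactly when $\nu>\max\{\kappa,2m(1-q)\}$. For the normal distribution, convergence holds in every $L_p$ for all $0<q<1$.

\subsection{The critical moment}

Let $0<q<1$, and let $e_1$ be a unit vector. Take $f=1$ on the union of cubes $Q_j$, $j\geq1$, with faces parallel or orthogonal to $e_1$, center $2^je_1$ and volume $v_j=a_j2^{-j\kappa}>0$, where $\sum v_j=1$. Then $I_q=1$, and \Cq\ holds if and only if $a_j\to0$.

Necessity follows from Theorem~\ref{T:small}(iv). For sufficiency, note that $w_u\leq C$ on the cubes with $v_j\geq u$, so that their contribution to $\Ex w_u^{1-q}(X)$ tends to $1$. On the other cubes, $r_u\leq C2^j$ once $u\leq v_1$. With $\eps(u)=\sup\{a_j:v_j<u\}$, these contribute at most
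\[
Cu^{q-1}\sum_j2^{j\kappa q}\min\{u,\eps(u)2^{-j\kappa}\}\leq C\eps^q(u)\to0 .
\]

Now take $a_j$ proportional to $j^{-b}$, so that the critical moment is $\kappa$ for every $b$. The estimator is inconsistent for $b\leq0$. It converges in $L_1$ but not almost surely for $0<b\leq1$, and almost surely for $b>1$. Condition \Tq\ holds only for $b>1/q$.

On the other hand, Theorem~\ref{T:opt} with $\tau(t)=t^{-\kappa}(1+\log t)^{-1/q}$ gives a uniform density with $\Ex\|X\|^\kappa<\infty$ for which \Cq\ fails. So \Cq\ cannot be replaced by a moment condition, and it cannot be dropped from Theorem~\ref{T:small}(iii).

\subsection{A density with a pole}

Let $f$ be proportional to $\|x\|^{-am}$ on the unit ball, with $1<q<k+1$ and $0<a<1/q$, so that $I_q<\infty$. Up to a logarithmic factor, the integral in (\ref{Dk}) is of order $r^{ms}$ with $s=\min\{k,(k+1)(1-a)\}$, and it is at least of this order. Hence $L_p$-consistency holds exactly when $p(q-1)<s$. Taking $a$ close to $1/q$ shows that $I_q<\infty$ does not suffice when $pq>k+1$.

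\section{Related results and further developments}\label{S:further}

Several tools used below come from earlier work. Penrose and Yukich \cite{PY03} prove laws of large numbers by combining a local limit with uniform integrability. Variance bounds based on Stone's lemma \cite{Stone}, and the use of the maximal function in entropy estimation, can be found in Biau and Devroye \cite{BiD}; see also \cite{BD,DG}. Truncation along geometric subsequences is as in Etemadi \cite{Et}. The radius $r_u$ also underlies the distance to a measure of Chazal, Cohen-Steiner and M\'erigot \cite{CCM}.

Sums like (\ref{shell}) occur in the proofs of \cite{PY11}. They go back to Rhee \cite{Rhee}, who showed for the traveling salesman problem that the critical moment is not sufficient, and gave a stronger condition that is optimal but not necessary. The passage from sufficient to exact conditions rests here on Lemmas~\ref{L:weak} and~\ref{L:chain}, which show that convergence in probability already forces bounds on higher moments.

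The proof of Theorem~\ref{T:opt} uses successive perturbations that cannot be seen at earlier sample sizes, as do the slow-rate theorems of Devroye \cite{Dev} and Antos and Kontoyiannis \cite{AK}. The latter authors show that discrete entropy does have a universally consistent estimator. Pichler, Piantanida and Koliander \cite{PPK} rule out confidence bounds for differential entropy that are uniform over large classes. Theorem~\ref{T:opt} concerns the weaker requirement of convergence for each fixed density.

One case is not settled here: almost sure convergence for $q\leq0$, where Theorem~\ref{T:small} covers only the other modes of convergence. We also do not address rates or asymptotic normality; for these, under regularity assumptions, see \cite{BSY,PY13}.

\section{Proofs}\label{S:proofs}

We take $N\geq2k+4$. The letters $C$ and $c$ denote positive constants that do not depend on $N$, $n$, $u$ or $\eps$. We write $\lambda$ for Lebesgue measure and $a\wedge b=\min(a,b)$. Put $Z_{N,i}=NV_m\rho_{N,i,k}^m$ and, for $h\geq0$,
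\[
S_N(h)=\frac1N\sum_{i=1}^Nh(Z_{N,i}),\qquad M_N(h)=\frac1N\max_{i\leq N}h(Z_{N,i}),\qquad \ell(h)=\Ex\,h[G/f(X)],
\]
where $G$ is Gamma$(k,1)$ and independent of $X$. For monotone $h$, a star on $Z$, $S$ or $M$ means that $k$ is replaced by $k+1$ if $h$ is nondecreasing, and is left unchanged otherwise.

The letter $\phi$ denotes one of the following functions:
\begin{center}
\begin{tabular}{lll}
increasing case: & $z^{1-q}$ \ $(q<1)$, & $\phi_+(z)=1+\log^+z$ \ $(q=1)$;\\
decreasing case: & $z^{1-q}$ \ $(1<q<k+1)$, & $\phi_-(z)=1+\log^+(1/z)$ \ $(q=1)$.
\end{tabular}
\end{center}
Each satisfies $\phi(ab)\leq\phi(a)\phi(b)$, and $\ell(\phi)<\infty$ if and only if $\Ex\phi[1/f(X)]<\infty$. Since $\Ex G^{1-q}=\Gamma(k+1-q)/\Gamma(k)$, convergence of $\hI$ to $I_q$ in any of our senses is equivalent to convergence of $S_N(\phi)$ to $\ell(\phi)$ for $\phi(z)=z^{1-q}$. Since $\Ex\log G=\Psi(k)$, when $\Ex|\log f(X)|<\infty$ we have
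\begin{equation}\label{split}
\hH-H_1=[S_N(\phi_+)-\ell(\phi_+)]-[S_N(\phi_-)-\ell(\phi_-)]+\log(1-1/N).
\end{equation}

The quantile function of $\|X-x\|$ is $u\mapsto r_u(x)$. Let $U_N$ be the $k$th smallest of $N-1$ independent uniform variables, independent of $X$, and let $T_N=NU_N$. Then
\begin{equation}\label{rep}
Z_{N,1}\stackrel{d}{=}T_N\,w_{U_N}(X).
\end{equation}
The density of $T_N$ on $(0,N)$ is
\begin{equation}\label{dens}
\frac{(N-1)!}{(k-1)!\,(N-k-1)!\,N^k}\,t^{k-1}(1-t/N)^{N-k-1}\leq t^{k-1}e^{-t/2},
\end{equation}
and it converges to that of $G$. By (\ref{Leb}), $Z_{N,1}$ converges in law to $G/f(X)$.

We also use two elementary facts. First,
\begin{equation}\label{dyadic}
\sum_{n=1,2,4,\ldots}n\,[(y/n)\wedge1]^2\leq4y,\qquad y\geq0 .
\end{equation}
Second, for $0<s\leq2R$, the ball $\SB(0,R)$ can be partitioned into at most $C(R/s)^m$ Borel sets of diameter less than $s$.

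\begin{lemma}\label{L:MZ}
Let $h\geq0$ be monotone and $1<p<\infty$. There is $C=C(m,k,p)$ such that
\[
\|S_N(h)-\Ex S_N(h)\|_p\leq\frac CN\,\Bigl\|\Bigl(\sum_ih^2(Z^*_{N,i})\Bigr)^{1/2}\Bigr\|_p
\]
whenever the right-hand side is finite.
\end{lemma}

\begin{proof}
Almost surely all interpoint distances are distinct. Let $F=NS_N(h)$. Let $F_j$ be the same sum computed without $X_j$, keeping the factor $N$ in the argument of $h$, and put $\Delta_j=F-F_j$. Let $J_j$ be the set of $i$ such that $X_j$ is one of the $k$ nearest neighbors of $X_i$. Deleting $X_j$ removes the $j$th term and replaces $\rho_{N,i,k}$ by $\rho_{N,i,k+1}$ for $i\in J_j$. Hence
\[
|\Delta_j|\leq h(Z^*_{N,j})+\sum_{i\in J_j}h(Z^*_{N,i}).
\]
By Stone's lemma \cite{Stone}, \cite[Lemma 20.6]{BiD}, $J_j$ has at most $k\gamma_m$ elements, where $\gamma_m$ depends only on $m$. Each $i$ lies in exactly $k$ of the sets $J_j$. The Cauchy--Schwarz inequality gives
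\[
\sum_j\Delta_j^2\leq(1+k\gamma_m)(1+k)\sum_ih^2(Z^*_{N,i}).
\]
Let $\Ex_j$ denote expectation given $X_1,\ldots,X_j$. As $F_j$ does not depend on $X_j$, the martingale differences of $F$ are $d_j=\Ex_j\Delta_j-\Ex_{j-1}\Delta_j$. Burkholder's inequality \cite{Bur} gives $\|F-\Ex F\|_p\leq C_p\|(\sum d_j^2)^{1/2}\|_p$. Stein's inequality \cite[Chapter IV]{Stein} states that, for any filtration $(\mathcal G_j)$, any variables $\Delta_j\in L_p$ and $1<p<\infty$,
\[
\Bigl\|\Bigl(\sum_j[\Ex(\Delta_j|\mathcal G_j)]^2\Bigr)^{1/2}\Bigr\|_p\leq C_p\Bigl\|\Bigl(\sum_j\Delta_j^2\Bigr)^{1/2}\Bigr\|_p .
\]
Applying it to both terms of $d_j$ completes the proof.
\end{proof}

\begin{lemma}\label{L:bounded}
For every $L>0$, $S_N(\phi\wedge L)\to\ell(\phi\wedge L)$ a.s. Consequently, $\liminf S_N(\phi)\geq\ell(\phi)$ a.s.\ and $\liminf\Ex S_N(\phi)\geq\ell(\phi)$. If $\ell(\phi)<\infty$, then:
\begin{enumerate}
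\item[(i)] $\Ex S_N(\phi)\to\ell(\phi)$ implies $S_N(\phi)\to\ell(\phi)$ in $L_1$;
\item[(ii)] $S_N(\phi)\to\ell(\phi)$ a.s.\ if and only if $\lim_{L\to\infty}\limsup_NS_N[(\phi-L)_+]=0$ a.s., and in that case $M_N(\phi)\to0$ a.s.
\end{enumerate}
\end{lemma}

\begin{proof}
Convergence in law gives $\Ex S_N(\phi\wedge L)\to\ell(\phi\wedge L)$. By Lemma~\ref{L:MZ}, the fourth central moment of $S_N(\phi\wedge L)$ is $O(N^{-2})$, and the Borel--Cantelli lemma applies. The lower bounds follow on letting $L\to\infty$. For (i), write $|S-\ell|=(S-\ell)+2(\ell-S)_+$ and use bounded convergence. For (ii), use $\phi=\phi\wedge L+(\phi-L)_+$ and $M_N(\phi)\leq L/N+S_N[(\phi-L)_+]$.
\end{proof}

\begin{lemma}\label{L:Lp}
Let $p>1$. If $\Ex S_N(\phi)\to\ell(\phi)<\infty$ and $\|M_N^*(\phi)\|_p\to0$, then $S_N(\phi)\to\ell(\phi)$ in $L_p$.
\end{lemma}

\begin{proof}
We omit the argument $\phi$. The numbers $a_N=\|S_N\|_p\leq N\|M_N^*\|_p$ are finite for large $N$. By Lemma~\ref{L:MZ} and the Cauchy--Schwarz inequality,
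\begin{equation}\label{self}
\|S_N-\Ex S_N\|_p\leq C\|(M_N^*S_N^*)^{1/2}\|_p\leq C\|M_N^*\|_p^{1/2}\|S_N^*\|_p^{1/2}.
\end{equation}
In the decreasing case, $\|S_N^*\|_p=a_N$.

In the increasing case, let $J$ be a uniformly chosen subset of $\{1,\ldots,N\}$ of size $n=\lfloor N/2\rfloor$. Let $S_J$ be the statistic $S_n$ computed from $(X_i)_{i\in J}$. Given the sample, $J$ contains $i$ and omits the nearest neighbor of $X_i$ with probability $n(N-n)/[N(N-1)]\geq1/4$. On that event the $k$th nearest-neighbor distance of $X_i$ within $J$ is at least $\rho_{N,i,k+1}$. Since $N\leq3n$,
\[
S_N^*\leq4\phi(3)\,\Ex(S_J|X_1,\ldots,X_N),
\]
and so $\|S_N^*\|_p\leq Ca_n$.

In both cases (\ref{self}) gives $a_N\leq C+\max(a_N,a_{\lfloor N/2\rfloor})^{1/2}$ for large $N$. By induction, $\limsup a_N<\infty$. The right-hand side of (\ref{self}) therefore tends to zero.
\end{proof}

The next two lemmas treat the decreasing case. We use the maximal function $\SM f(x)=\sup_{r>0}\mu[\SB(x,r)]/(V_mr^m)$ and the Hardy--Littlewood inequalities $\lambda\{\SM f>t\}\leq C/t$ and $\int(\SM f)^q\leq C\int f^q$, $q>1$.

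\begin{lemma}\label{L:decr}
In the decreasing case, suppose that $\ell(\phi)<\infty$. Then $\Ex\phi[1/\SM f(X)]<\infty$, and $S_N(\phi)\to\ell(\phi)$ almost surely and in $L_1$.
\end{lemma}

\begin{proof}
For $q>1$, H\"older's inequality gives $\int f(\SM f)^{q-1}\leq CI_q$. For $q=1$,
\[
\mu\{\SM f>t\}\leq\mu\{f>\sqrt t\}+\sqrt t\,\lambda\{\SM f>t\}\leq\mu\{f>\sqrt t\}+C/\sqrt t ,
\]
which is integrable against $dt/t$ on $(1,\infty)$. This proves the first assertion.

We have $w_u\geq1/\SM f$ and, by (\ref{dens}), $\Pr(T_N\leq t)\leq t^k$. By (\ref{rep}), every $\phi(Z_{N,1})$ is thus stochastically smaller than
\[
W=\phi(U^{1/k})\,\phi[1/\SM f(X)],
\]
where $U$ is uniform on $(0,1)$ and independent of $X$. Since $q-1<k$, $\Ex W<\infty$. The variables $\phi(Z_{N,1})$ are therefore uniformly integrable, their means tend to $\ell(\phi)$, and Lemma~\ref{L:bounded}(i) gives convergence in $L_1$.

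Let $n$ run through the powers of $2$, and put $b=\phi(1/2)$. For $n/2<N\leq n$ and $i\leq N$ we have $Z_{N,i}\geq Z_{n,i}/2$, so that
\[
S_N[(\phi-L)_+]\leq2S_n[(b\phi-L)_+].
\]
By (\ref{dyadic}), $\sum_nn\Pr(W>n)<\infty$. So almost surely, for large $n$, the right-hand side equals $2S_n(h_n)$, where $h_n=[b(\phi\wedge n)-L]_+$. Lemma~\ref{L:MZ} bounds the variance of $S_n(h_n)$ by $Cn\Ex[(W/n)\wedge1]^2$, which is summable by (\ref{dyadic}). It follows that
\[
\limsup_NS_N[(\phi-L)_+]\leq2\Ex(bW-L)_+\quad\mbox{a.s.},
\]
and Lemma~\ref{L:bounded}(ii) applies.
\end{proof}

\begin{lemma}\label{L:cluster}
In the decreasing case, suppose that $\ell(\phi)<\infty$, and put $K=\phi(D_k^m)$. Then $\Ex K^p<\infty$ when $pq<k+1$, and also when $q=1$ and $p=k+1$. Whenever $\Ex K^p<\infty$, $S_N(\phi)\to\ell(\phi)$ in $L_p$.
\end{lemma}

\begin{proof}
Put $p_0=(k+1)/q$. We first show that
\begin{equation}\label{Ktail}
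\Pr(K>s)=o(s^{-p_0}),\qquad s\to\infty .
\end{equation}
Let $q>1$ and $v=V_mr^m$. H\"older's inequality and the absolute continuity of the integral of $f^q$ give $\sup_x\mu[\SB(x,r)]=o(v^{(q-1)/q})$ as $r\to0$. By (\ref{Dk}),
\[
\Pr(D_k\leq r)\leq\Bigl(\sup_x\mu[\SB(x,r)]\Bigr)^{k+1-q}v^{q-1}\int f(\SM f)^{q-1}=o(v^{(q-1)p_0}),
\]
which is (\ref{Ktail}).

Let $q=1$. Either $f(X_i)>e^{s/2}$ for all $i\leq k+1$, or this fails for some $i$. In the second event, condition on one of the other points. This gives
\[
\Pr(D_k^m\leq e^{-s})\leq[\Pr(2\log f(X)>s)]^{k+1}+(k+1)V_me^{-s/2}.
\]
By Markov's inequality, $s^k$ times the first term is at most $C\Pr(2\log f(X)>s)$, which is integrable over $s>0$. Hence $\Ex K^{k+1}<\infty$, and (\ref{Ktail}) holds. The assertions on the moments of $K$ follow.

For the last assertion we may take $p>1$. A point $X_i$ and its $k$ nearest neighbors form a set of diameter at most $2\rho_{N,i,k}$, and $\phi(N)/N=N^{-q}$. Thus $M_N(\phi)\leq CN^{-q}\max_JK_J$, where $J$ runs over the subsets of the sample of size $k+1$ and each $K_J$ has the law of $K$. In particular,
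\[
\Pr[M_N(\phi)>t]\leq N^{k+1}\Pr(K>ctN^q).
\]
By (\ref{Ktail}), this tends to zero and is at most $Ct^{-p_0}$. So $\|M_N(\phi)\|_p\to0$ for $p<p_0$. If $p\geq p_0$ and $\Ex K^p<\infty$, the same conclusion follows from
\[
\Ex[M_N^p(\phi);M_N(\phi)>\eps]\leq CN^{k+1-pq}\,\Ex[K^p;K>c\eps N^q]\to0 .
\]
Now apply Lemma~\ref{L:Lp}.
\end{proof}

The remaining lemmas treat the increasing case. Put
\[
\xi_u=\phi[w_u(X)],\qquad\bar\xi_u=\xi_u\wedge(1/u),
\]
and consider the condition
\[
\UI\qquad\mbox{the family }\{\bar\xi_u:0<u<1\}\mbox{ is uniformly integrable.}
\]
Only the behavior as $u\to0$ matters here, since $\bar\xi_u\leq1/u$. By (\ref{Leb}) and Vitali's theorem, \UI\ is equivalent to
\begin{equation}\label{Vitali}
\lim_{u\to0}\Ex\bar\xi_u=\Ex\phi[1/f(X)]<\infty .
\end{equation}
We put $Y=\|X\|^\kappa$ when $0<q<1$ and $Y=\log^+\|X\|$ when $q=1$, and define $Y_i$ from $X_i$ in the same way. Since all interpoint distances are at most $2\max_{i\leq N}\|X_i\|$,
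\begin{equation}\label{max}
M_N(\phi)\leq M_N^*(\phi)\leq C\Bigl(\frac1N\max_{i\leq N}Y_i\Bigr)^q+\frac{C\log N}N,\qquad0<q\leq1 .
\end{equation}

\begin{lemma}\label{L:weak}
In the increasing case, suppose that $\ell(\phi)<\infty$. Then $S_N(\phi)\to\ell(\phi)$ in probability if and only if \UI\ holds. Under \UI, the variables $\phi(Z_{N,1})\wedge N$ are uniformly integrable, and so their means tend to $\ell(\phi)$.
\end{lemma}

\begin{proof}
Assume \UI, and put $\chi_N=\max\{\phi(T_N),T_N\}$. Since $N=T_N/U_N$, (\ref{rep}) shows that $\phi(Z_{N,1})\wedge N$ is stochastically smaller than $\chi_N\bar\xi_{U_N}$. Conditioning on $U_N$, we obtain
\[
\Ex[\chi_N\bar\xi_{U_N};\chi_N\bar\xi_{U_N}>L^2]\leq\Ex\chi_N\,\sup_u\Ex[\bar\xi_u;\bar\xi_u>L]+\Ex[\chi_N;\chi_N>L]\,\sup_u\Ex\bar\xi_u .
\]
By (\ref{dens}), this tends to zero as $L\to\infty$, uniformly in $N$. Uniform integrability follows. It implies $N\Pr[\phi(Z_{N,1})\geq N]\to0$. So, with probability tending to one,
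\[
S_N(\phi)=S_N(\phi\wedge L)+S_N[(\phi\wedge N-L)_+].
\]
The mean of the last term is uniformly small for large $L$, and Lemma~\ref{L:bounded} gives convergence in probability.

Conversely, assume convergence in probability. By Lemma~\ref{L:bounded}, for each $L>0$,
\begin{equation}\label{excess}
S_N[(\phi-L)_+]\to\ell[(\phi-L)_+]\quad\mbox{in probability.}
\end{equation}
Take $u$ small and $N=\lceil1/u\rceil$. Write $\bar\xi_u\one\{\bar\xi_u>2L\}=a(X)$, so that $0\leq a\leq N$, and put $b_u=\Ex a(X)$. Let $E_i$ be the event that $\SB(X_i,r_u(X_i))$ contains no other sample point. On $E_i$ we have $Z_{N,i}\geq Nu\,w_u(X_i)\geq w_u(X_i)$. Therefore
\[
\Theta:=\frac1N\sum_{i=1}^Na(X_i)\one_{E_i}\leq2S_N[(\phi-L)_+].
\]
Now $\Ex\Theta=b_u(1-u)^{N-1}\geq b_u/4$. Dropping the indicators gives $\Ex\Theta^2\leq b_u+b_u^2$. By the Paley--Zygmund inequality,
\[
\Pr(\Theta\geq b_u/8)\geq\frac{b_u}{64(1+b_u)} .
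\]
Comparison with (\ref{excess}) shows that $\limsup_{u\to0}b_u\leq16\,\ell[(\phi-L)_+]$. The right-hand side tends to zero as $L\to\infty$, which proves \UI.
\end{proof}

\begin{lemma}\label{L:chain}
In the increasing case, assume \UI.
\begin{enumerate}
\item[(i)] If $0<q\leq1$, then $t\Pr(Y>t)\to0$ as $t\to\infty$.
\item[(ii)] If $q<1$, $p>1$ and $pq<1$, then $\Ex\|X\|^{pm(1-q)}<\infty$ and
\[
\lim_{u\to0}u^{p-1}\Ex\xi_u^p=0,\qquad\lim_{N\to\infty}N^{1-p}\,\Ex\phi^p(Z_{N,1})=0 .
\]
The last limit holds for every $k$, hence also for $Z^*_{N,1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $0<\eps<1$, and put $\beta=m(1-q)$. By \UI, $\Pr(u\xi_u>\eps)=\Pr(\bar\xi_u>\eps/u)=o(u)$. Define
\[
d(u)=V_m^{-1/m}(\eps u^{-q})^{1/\beta}\quad(q<1),\qquad d(u)=e^{\eps/u}\quad(q=1).
\]
For $q<1$ we have $u\xi_u=\eps[r_u(X)/d(u)]^\beta$. For $q=1$ and $u\leq V_m$, $r_u(X)>d(u)$ implies $u\xi_u>\eps$. In both cases there is $u_0=u_0(\eps)$ such that
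\[
\Pr[r_u(X)>d(u)]<u/2,\qquad u\leq u_0 .
\]
For any $x\in\R^m$, the ball $\SB(x,r_{u/2}(x))$ has mass $u/2$. It therefore contains a point $y$ with $r_u(y)\leq d(u)$. As $r_u$ is $1$-Lipschitz,
\[
r_u(x)\leq r_{u/2}(x)+d(u)\qquad\mbox{for all }x\in\R^m,\ u\leq u_0 .
\]
Iterating $j$ times, we obtain
\begin{equation}\label{chain}
\Pr\Bigl[r_u(X)>\sum_{l=0}^jd(2^{-l}u)\Bigr]\leq\Pr[r_{2^{-j}u}(X)>d(2^{-j}u)]\leq2^{-j}u,\qquad j\geq0 .
\end{equation}
Also, a ball of mass $u$ must meet a ball of mass $1-u/2$, so that
\begin{equation}\label{far}
\|x\|\leq r_u(x)+r_{1-u/2}(0).
\end{equation}

(i) Take $u=u_0$. The sum in (\ref{chain}) is at most $Cd(2^{-j}u)$ if $0<q<1$, and at most $(j+1)d(2^{-j}u)$ if $q=1$. With (\ref{far}), this gives in both cases
\[
\Pr(Y>C\eps^{1/q}2^j/u)\leq2^{-j}u\qquad\mbox{for all large }j .
\]
Hence $\limsup_{t\to\infty}t\Pr(Y>t)\leq2C\eps^{1/q}$, and $\eps$ is arbitrary.

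(ii) Put $b_j=(\sum_{l=0}^j2^{lq/\beta})^\beta$. Then (\ref{chain}) reads $\Pr(u\xi_u>\eps b_j)\leq2^{-j}u$. Here $b_0=1$ and $b_j\leq(j+1)^\beta2^{j\max(q,0)}$. Since $pq<1$, for $u\leq u_0$,
\[
\Ex(u\xi_u)^p\leq\eps^{p-1}u\,\Ex\bar\xi_u+\sum_{j\geq0}(\eps b_{j+1})^p2^{-j}u\leq C\eps^{p-1}u .
\]
This shows that
\[
g(u):=u^{p-1}\Ex\xi_u^p=V_m^{p(1-q)}u^{pq-1}\,\Ex r_u^{p\beta}(X)\to0,\qquad u\to0 .
\]
By (\ref{far}), $\Ex\|X\|^{p\beta}<\infty$. Thus $\int_0^1\Ex r_u^{p\beta}(X)\,du=\Ex\|X_1-X_2\|^{p\beta}<\infty$, and $g$ is integrable on $(\delta,1)$ for each $\delta>0$. By (\ref{rep}) and (\ref{dens}),
\[
N^{1-p}\,\Ex\phi^p(Z_{N,1})=\Ex[T_N^{1-pq}g(U_N)]\leq C\sup_{u\leq\delta}g(u)+N^{k+1-pq}e^{-N\delta/2}\int_\delta^1g(u)\,du .
\]
Let $N\to\infty$ and then $\delta\to0$. Condition \UI\ does not involve $k$, so the conclusion holds for every $k$.
\end{proof}

\begin{lemma}\label{L:tail}
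In the increasing case with $0<q\leq1$, \Tq\ implies \UI.
\end{lemma}

\begin{proof}
Choose $R_0\geq1$ with $\mu[\SB(0,R_0)]\geq1/2$. We claim that
\begin{equation}\label{weaktype}
\Pr[\|X\|\leq R,\ w_u(X)>z]\leq CR^m/z,\qquad R\geq R_0,\ u\leq1/2,\ z>0 .
\end{equation}
Define $s$ by $V_ms^m=zu$. Then $w_u(x)>z$ means $\mu[\SB(x,s)]<u$. This is impossible for $\|x\|\leq R$ if $s\geq2R$. Otherwise, partition $\SB(0,R)$ into at most $C(R/s)^m$ sets of diameter less than $s$. Each set that contains such an $x$ has mass less than $u$, and (\ref{weaktype}) follows.

For $q<1$, apply (\ref{weaktype}) on each shell of Section~\ref{S:cond}, with $R=2^jR_0$:
\[
\sup_{u\leq1/2}\Pr(\xi_u>y)\leq\sum_{j\geq0}\min\{\pi_j,\,C2^{jm}y^{-1/(1-q)}\}.
\]
The integral of the right-hand side over $y>0$ is a constant multiple of the sum (\ref{shell}). For $q=1$, take $R=R_0e^{y/(2m)}$:
\[
\sup_{u\leq1/2}\Pr(\xi_u>1+y)\leq\Pr(2mY>y)+Ce^{-y/2}.
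\]
In both cases the tails have a common integrable bound, which gives \UI.
\end{proof}

\begin{lemma}\label{L:strong}
In the increasing case with $0<q\leq1$, assume \UI. Then $S_N(\phi)\to\ell(\phi)$ almost surely if and only if $\Ex Y<\infty$.
\end{lemma}

\begin{proof}
\emph{Necessity.} Suppose that $\Ex Y=\infty$. Then the independent events $E_N=\{Y_N>2N\}$ occur infinitely often, almost surely. The event $F_N=\{\max_{i<N}Y_i\leq N\}$ is independent of $(E_i)_{i\geq N}$, and $\Pr(F_N)\geq1/2$ for large $N$ by Lemma~\ref{L:chain}(i). Decompose according to the last $N\in[n,n']$ at which $E_N$ occurs. For large $n$ this gives
\[
\Pr\Bigl[\bigcup_{N=n}^{n'}(E_N\cap F_N)\Bigr]\geq\frac12\Pr\Bigl[\bigcup_{N=n}^{n'}E_N\Bigr].
\]
So $E_N\cap F_N$ occurs infinitely often with probability at least $1/2$. On $E_N\cap F_N$, the distance $\rho_{N,N,k}$ is at least $(2^{1/\kappa}-1)N^{1/\kappa}$ if $q<1$, and at least $e^{2N}-e^N$ if $q=1$. In both cases $M_N(\phi)\geq c$ for large $N$. By Lemma~\ref{L:bounded}(ii), almost sure convergence fails.

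\emph{Sufficiency.} Suppose that $\Ex Y<\infty$. Let $n\geq2k+4$ run through the powers of $2$, and define
\[
\Lambda_n=\sum_{i=1}^n\Bigl[\frac{\phi(Z^*_{n,i})}n\wedge1\Bigr]^2,\qquad\Sigma_n=\sum_{i=1}^n\Bigl[\frac{Y_i}n\wedge1\Bigr]^2 .
\]
We first prove that
\begin{equation}\label{summable}
\sum_n\Ex\Lambda_n^{1/q}<\infty .
\end{equation}
Let $s_1\geq\cdots\geq s_n$ be the ordered distances $\rho_{n,i,k+1}$, and let $R_1\geq\cdots\geq R_n$ be the ordered norms $\|X_i\|$. Fix $j$ and put $j'=\lceil j/2\rceil$. The ball $\SB(0,R_{j'})$ contains at least $n/2\geq k+2$ sample points. At least $j/2$ of them have $\rho_{n,i,k+1}\geq s_j$, so $s_j\leq2R_{j'}$. A set of diameter less than $s_j$ contains at most $k+1$ of these points. Partitioning the ball into such sets gives
\[
s_j^m\leq CR_{j'}^m/j .
\]

For $q<1$, put $y_j=R_j^\kappa/n$. The $j$th largest value of $\phi(Z^*_{n,i})/n$ is then at most $Cy_{j'}^qj^{q-1}$. There are at most $2\Sigma_n$ indices $j$ with $y_{j'}>1$. For the other indices we use H\"older's inequality, and obtain
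\[
\Lambda_n\leq2\Sigma_n+C\sum_j(y_{j'}\wedge1)^{2q}j^{-2(1-q)}\leq2\Sigma_n+C(2\Sigma_n)^q\Bigl(\sum_jj^{-2}\Bigr)^{1-q}.
\]
The terms of $\Sigma_n$ are independent and lie in $[0,1]$, and $\Ex\Sigma_n\leq\Ex Y$. Expanding the power $l=\lceil1/q\rceil$ gives $\Ex\Sigma_n^l\leq C\sum_{i=1}^l(\Ex\Sigma_n)^i\leq C\Ex\Sigma_n$. Hence $\Ex\Lambda_n^{1/q}\leq C\Ex(\Sigma_n+\Sigma_n^l)\leq C\Ex\Sigma_n$.

For $q=1$, the $j$th largest value of $\phi(Z^*_{n,i})$ is at most $C+\log(n/j)+m\log^+R_{j'}$. Since $\sum_{j\leq n}\log^2(n/j)\leq2n$, we get $\Lambda_n\leq C/n+C\Sigma_n$. In both cases (\ref{summable}) follows, because $\sum_n\Ex\Sigma_n\leq4\Ex Y$ by (\ref{dyadic}).

It remains to pass from powers of $2$ to all sample sizes. Fix $L$, and put $h_n(z)=[\phi(2z)\wedge n-L]_+$. Since $h_n\leq[\phi(2)(\phi\wedge n)-L]_+$, Lemma~\ref{L:weak} shows that $\eta(L)=\sup_n\Ex S_n(h_n)$ tends to zero as $L\to\infty$. For $N\geq n$, let $B_{n,N}$ be the average of the statistic $S_n(h_n)$ over all subsamples of size $n$ of $X_1,\ldots,X_N$. These are $U$-statistics with a fixed kernel, so $(B_{n,N})_{N\geq n}$ is a reverse martingale, and $B_{n,n}=S_n(h_n)$. Doob's inequality and Lemma~\ref{L:MZ} with $p=2/q$ give
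\[
\Pr\Bigl[\sup_{N\geq n}B_{n,N}>\eta(L)+\eps\Bigr]\leq\eps^{-2/q}\,\Ex|S_n(h_n)-\Ex S_n(h_n)|^{2/q}\leq C\eps^{-2/q}\,\Ex\Lambda_n^{1/q}.
\]
This is summable in $n$ by (\ref{summable}).

As $\Ex Y<\infty$, we have $\max_{i\leq N}Y_i/N\to0$ a.s., and so $M_N(\phi)\to0$ a.s.\ by (\ref{max}). Thus, almost surely, for large $n$ and $n\leq N\leq2n$, all the values $\phi(Z_{N,i})$ are at most $n$. Then
\[
S_N[(\phi-L)_+]\leq\frac1N\sum_{i=1}^Nh_n(nV_m\rho_{N,i,k}^m)\leq B_{n,N}.
\]
The second inequality holds because passing to a subsample can only increase nearest-neighbor distances. Hence $\limsup_NS_N[(\phi-L)_+]\leq\eta(L)$ a.s., and Lemma~\ref{L:bounded}(ii) completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T:small}}

Take $\phi(z)=z^{1-q}$, so that \Cq\ says $\Ex\xi_u\to I_q$.

(i) By Lemma~\ref{L:bounded}(i), convergence of the means is equivalent to convergence in $L_1$. The latter implies convergence in probability, which is equivalent to \UI\ by Lemma~\ref{L:weak}. Condition \Cq\ also implies \UI, since $\bar\xi_u\leq\xi_u$ and Fatou's lemma then give (\ref{Vitali}).

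Conversely, assume \UI, and choose $p>1$ with $pq<1$. By Lemma~\ref{L:chain}(ii),
\[
\Ex(\xi_u-\bar\xi_u)\leq u^{p-1}\Ex\xi_u^p\to0,\qquad\Ex[\phi(Z_{N,1})-N]_+\leq N^{1-p}\,\Ex\phi^p(Z_{N,1})\to0 .
\]
The first limit and (\ref{Vitali}) give \Cq. The second and Lemma~\ref{L:weak} give $\Ex S_N(\phi)\to\ell(\phi)$.

(ii) Suppose that convergence in $L_p$ holds. Then \Cq\ follows from (i), and $\Ex\rho_{N,1,k}^{pm(1-q)}<\infty$ for large $N$. For large $R$,
\begin{equation}\label{outlier}
\rho_{N,1,k}\geq\|X_1\|-R\quad\mbox{on the event }\{X_2,\ldots,X_N\in\SB(0,R)\},
\end{equation}
which has positive probability and is independent of $X_1$. So $\Ex\|X\|^{pm(1-q)}<\infty$.

For the converse, by (i) and Lemma~\ref{L:Lp}, it suffices to take $p>1$ and show that $\|M_N^*(\phi)\|_p\to0$. If $pq<1$, Lemma~\ref{L:chain}(ii) gives
\[
\Ex[M_N^*(\phi)]^p\leq N^{1-p}\,\Ex\phi^p(Z^*_{N,1})\to0 .
\]
If $pq\geq1$, the moment condition reads $\Ex Y^{pq}<\infty$. It implies $\Ex\max_{i\leq N}Y_i^{pq}=o(N)$, and (\ref{max}) gives the result.

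If $pq<1$, the moment condition follows from \Cq\ by Lemma~\ref{L:chain}(ii), applied with a slightly larger exponent if $p=1$. If $pq>1$, then $pm(1-q)>\kappa$, so the moment condition implies \Tq. Lemma~\ref{L:tail} then gives \UI, and hence \Cq.

(iii) Almost sure convergence implies convergence in probability, and \Cq\ is equivalent to \UI. The statement is therefore Lemma~\ref{L:strong}.

(iv) The two implications follow from Lemmas~\ref{L:tail} and~\ref{L:chain}(i). Lemma~\ref{L:tail} does not assume that $I_q<\infty$, and yields it through (\ref{Vitali}). Since \Tq\ implies $\Ex\|X\|^\kappa<\infty$, the remaining assertions follow from (ii) and (iii). \qed

\subsection{Proof of Theorem \ref{T:large}}

Part (i) follows from Lemma~\ref{L:decr} if $I_q<\infty$, and from Lemma~\ref{L:bounded} if $I_q=\infty$. In (ii), the sufficiency of the condition and its validity for $pq<k+1$ are contained in Lemma~\ref{L:cluster}. For necessity, note that $\rho_{N,1,k}\leq D_k$. For each $N$, $\hI$ is therefore at least a positive multiple of $D_k^{-m(q-1)}$. \qed

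\subsection{Proof of Theorem \ref{T:Shannon}}

By Lemma~\ref{L:decr}, the second bracket in (\ref{split}) tends to zero almost surely and in $L_1$. For (i) and (ii) we need only consider $\phi=\phi_+$.

(i) We have
\[
\min\{\log w_u(X),1/u\}=\min\{\log^+w_u(X),1/u\}-\log^+[1/w_u(X)].
\]
The last term is dominated by the integrable variable $\log^+\SM f(X)$, so its mean tends to $\Ex\log^+f(X)$. By (\ref{Leb}) and Vitali's theorem, \Cone\ holds if and only if the first term on the right is uniformly integrable. That term differs from $\bar\xi_u$ by at most $1$. Hence \Cone\ is equivalent to \UI, and Lemma~\ref{L:weak} applies.

(ii) Suppose that $\Ex Y<\infty$. Lemmas~\ref{L:tail} and~\ref{L:strong} give \UI\ and almost sure convergence. Moreover,
\[
\phi_+(Z_{N,1})\leq C+\log N+m\max_{i\leq k+1}Y_i ,
\]
so that $\Ex[\phi_+(Z_{N,1})-N]_+\to0$. Lemmas~\ref{L:weak} and~\ref{L:bounded}(i) now give convergence of the means and convergence in $L_1$.

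Conversely, almost sure convergence implies \UI\ by Lemma~\ref{L:weak}, and then $\Ex Y<\infty$ by Lemma~\ref{L:strong}. Convergence of the means, or in $L_1$, implies $\Ex\phi_+(Z_{N,1})<\infty$ for large $N$. Then $\Ex Y<\infty$ by (\ref{outlier}).

(iii) Since $\|X_1\|-\|X_2\|\leq D_k\leq2\max_{i\leq k+1}\|X_i\|$, the condition $\Ex|\log D_k|^p<\infty$ is equivalent to the pair of conditions
\[
\Ex Y^p<\infty,\qquad\Ex\phi_-^p(D_k^m)<\infty .
\]
By Lemma~\ref{L:cluster}, the second always holds for $p\leq k+1$, and it gives convergence of $S_N(\phi_-)$ in $L_p$. The first gives convergence of $S_N(\phi_+)$ in $L_p$, by (ii), (\ref{max}) and Lemma~\ref{L:Lp}.

Conversely, fix $N$ with $\Ex|\hH|^p<\infty$. For suitable $R$ and $\delta>0$, with positive probability the points $X_2,\ldots,X_N$ lie in $\SB(0,R)$ and are at mutual distances at least $\delta$. This event is independent of $X_1$. On it, if $\|X_1\|>2R+\delta$, then
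\[
\hH\geq(m/N)\log\|X_1\|-C_N
\]
for a constant $C_N$. Hence $\Ex Y^p<\infty$. Next, the event that $X_{k+2},\ldots,X_N$ lie in $\SB(0,R)$ is independent of $D_k$. On it, $\rho_{N,i,k}\leq D_k$ for $i\leq k+1$ and $\rho_{N,i,k}\leq2R$ for $i>k+1$, so that
\[
\hH\leq C_N+[m(k+1)/N]\log D_k .
\]
Hence $\Ex\phi_-^p(D_k^m)<\infty$. \qed

\subsection{Proof of Theorem \ref{T:opt}}

If (\ref{tau}) holds, every $f\in\SF_\tau$ satisfies \Tq, and Theorems~\ref{T:small}(iv) and~\ref{T:Shannon}(ii) apply. Suppose that (\ref{tau}) fails. By monotonicity,
\begin{equation}\label{diverge}
\sum_{l\geq1}2^{lm(1-q)}\tau^q(2^l)=\infty .
\end{equation}
Let $\tilde H_N$ be consistent for the bounded, compactly supported members of $\SF_\tau$. Fix a cube $Q_0\subset\{1/2<\|x\|\leq1\}$, and put $Q_l=2^lQ_0$.

We construct integers $1=N_0<N_1<\cdots$ and disjoint bounded sets $A_1,A_2,\ldots$ outside the unit ball. With $\eta_j=2^{-j-1}/N_{j-1}$, they will satisfy
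\begin{equation}\label{Aj}
\lambda(A_j\cap\{\|x\|>t\})\leq V_m\eta_j\tau(t),\qquad t\geq1 .
\end{equation}
In particular, $\delta_j:=\lambda(A_j)/V_m\leq\eta_j$. Let $B_j$ be the ball centered at the origin with volume $V_m(1-\delta_1-\cdots-\delta_j)$. Let $f_j$ be the uniform density on $B_j\cup A_1\cup\cdots\cup A_j$, a set of volume $V_m$. We shall also arrange that
\begin{equation}\label{fool}
{\Pr}_{f_j}(\tilde H_{N_j}>j)>1-2^{-j}.
\end{equation}
Suppose that the first $j-1$ stages are complete. Stage $j$ has two steps.

\emph{Spreading a small mass.} Choose $a\geq1$ so large that $A_1,\ldots,A_{j-1}\subset\SB(0,2^{a-1})$ and $\lambda(Q_a)\geq\max(2,V_m)$. For $b>a$, define $\pi_a,\ldots,\pi_b\geq0$ by
\[
\pi_l+\cdots+\pi_b=\eta_j\tau(2^l),\qquad a\leq l\leq b .
\]
Put $\delta_j=\eta_j\tau(2^a)$, which determines $B_j$. Let $g$ be the density equal to $1/V_m$ on $B_j\cup A_1\cup\cdots\cup A_{j-1}$ and to $\pi_l/\lambda(Q_l)$ on $Q_l$, $a\leq l\leq b$. The cubes that meet $\{\|x\|>t\}$ have total mass at most
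\begin{equation}\label{cubes}
\sum_{l:\,2^l>t}\pi_l\leq\eta_j\tau(t).
\end{equation}
Together with (\ref{Aj}) for the earlier stages, this shows that $g\in\SF_\tau$. For $q<1$, (\ref{Hardy}) gives
\[
I_q(g)\geq\sum_{l=a}^b\lambda(Q_l)^{1-q}\pi_l^q\geq c\,\eta_j^q\sum_{l=a}^b2^{lm(1-q)}\tau^q(2^l).
\]
For $q=1$, since $\lambda(Q_l)\geq2^{l-a+1}$,
\[
H_1(g)\geq-|\log V_m|+\sum_{l=a}^b\pi_l\log\lambda(Q_l)\geq-|\log V_m|+\eta_j\log2\sum_{l=a}^b\tau(2^l).
\]
By (\ref{diverge}), we can fix $b$ such that $H_q^*(g)>j$. As $g$ is bounded and compactly supported, there is $N_j>N_{j-1}$ with ${\Pr}_g(\tilde H_{N_j}>j)>1-2^{-j}$.

\emph{Concentrating it again.} Cut each $Q_l$, $a\leq l\leq b$, into $n$ congruent parallel slabs. From each slab keep a parallel sub-slab of relative thickness $V_m\pi_l/\lambda(Q_l)\leq1$. Let $g_n$ equal $1/V_m$ on the parts kept, $0$ on the rest of these cubes, and $g$ elsewhere. Then $g_n$ is a density that gives mass $\pi_l$ to $Q_l$.

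The functions $g_n$ are uniformly bounded and supported in $\SB(0,2^b)$, and their integrals against any continuous function converge to that of $g$. So $g_n\to g$ weakly in $L_2(\R^m)$. Products of functions of one variable in $\R^m$ span a dense subspace of $L_2(\R^{mN_j})$, so the $N_j$-fold product densities also converge weakly. Testing against the indicator of $\{\tilde H_{N_j}>j\}\cap\SB(0,2^b)^{N_j}$, we obtain
\[
{\Pr}_{g_n}(\tilde H_{N_j}>j)\to{\Pr}_g(\tilde H_{N_j}>j),\qquad n\to\infty .
\]
Take $n$ large, and let $A_j$ be the union of the parts kept. Then $f_j=g_n$ satisfies (\ref{fool}), and (\ref{Aj}) follows from (\ref{cubes}). This completes stage $j$.

Finally, let $f$ be the uniform density on $(\bigcap_jB_j)\cup\bigcup_jA_j$. This set has volume $V_m$, so $H_q^*(f)=\log V_m$, and $f\in\SF_\tau$ by (\ref{Aj}). The total variation distance between $f$ and $f_j$ is $\sum_{i>j}\delta_i\leq2^{-j}/N_j$. For samples of size $N_j$ it is therefore at most $2^{-j}$. By (\ref{fool}),
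\[
{\Pr}_f(\tilde H_{N_j}\leq j)\leq2^{1-j}.
\]
The Borel--Cantelli lemma gives $\tilde H_{N_j}\to\infty$ almost surely under $f$. \qed

\end{document}
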